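# Multi-source network error correction by a union bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dikaliotis et al. determined the capacity region of multi-source multicast when an adversary corrupts $z$ links of an unknown network. We give a short proof. Each source applies a random linear map, one union bound controls all the sources together, and the decoder is a rank test. The same lemma gives their side-channel theorem. An extension gives codes against the omniscient adversary that run in polynomial time for any number of sources, which they left open.

## 1. Results and earlier work

### Model

We use the model of [1]. A directed acyclic network has sources $1,\dots,s$ and a disjoint set of sinks. Every sink wants every source's message. In a code of length $N$, each link carries a packet of $N$ symbols of $\mathbb F_p$. Each node computes its outgoing packets from its incoming packets and, if it is a source, its own message.

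An adversary replaces the packets on at most $z$ links of its choice.

- In the **omniscient model** it knows everything, including all random choices.
- In the **side-channel model** each source shares a random secret with the sinks, and the adversary knows everything else.

A vector $R\ge0$ is *achievable* if, for all $\epsilon,\delta>0$ and all large $N$, some code has at least $p^{N(R_i-\epsilon)}$ messages at each source $i$ and error probability at most $\delta$ for all messages and adversaries. The *capacity region* is the set of achievable vectors.

For a nonempty set $S$ of sources, let $m_S$ be the least number of links whose removal separates $S$ from some sink. Put $R(S)=\sum_{i\in S}R_i$ and

$$\mathcal R_d=\{R\ge 0:\ R(S)\le m_S-d\ \text{ whenever } R(S)>0\}.$$

This is the region printed in [1] when all $m_S\ge d$. The clause $R(S)>0$ also covers the degenerate case in which some source must stay silent.

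Let $n$ be an upper bound on the numbers of nodes and links. "Polynomial" means polynomial in $n$, $1/\epsilon$ and $\log(1/\delta)$. Time is counted in operations of $\mathbb F_p$.

**Theorem A** (the main theorem, [1, Theorem 2]). *The omniscient capacity region is $\mathcal R_{2z}$.*

**Theorem B** ([1, Theorem 1]). *The side-channel capacity region is $\mathcal R_z$. It is achieved in polynomial time, with secrets of negligible rate.*

**Theorem C** (new). *In the omniscient model, for any number of sources, every $R\in\mathcal R_{2z}$ is achieved by codes of polynomial length. Encoding takes polynomial time, and decoding takes $p$ times a polynomial. A randomized polynomial-time construction yields such a code with probability at least $1-2^{-n}$.*

In all three theorems the sources act independently and the other nodes perform ordinary random linear network coding. The encoders and decoders know neither the topology nor the network's coding coefficients. For the capacity statements even the bound $n$ is unnecessary, since it can grow slowly with $N$.

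### Previously known

Theorem A is due to Vyetrenko et al. [2] and Dikaliotis et al. [1]. There are two proofs in [1] for unknown networks.

- The first starts from capacity-achieving single-source codes and a result on their subspace distance. It then analyzes injection-distance decoding through a routing solution and a genericity argument.
- The second, from [3], uses Gabidulin codes, their generalized erasure decoder, and a tower of $s$ field extensions. It gives efficient decoding for fixed $s$ [1, Theorem 4], but needs packets of length at least $\prod_i(R_i+2z)$. Efficient coding for many sources is posed as an open problem in [1, 3].

Ravagnani and Kschischang [4] build on [1] to treat zero-error capacity regions. Later algebraic constructions cover up to three messages [5], or networks whose cuts are determined by the numbers of symbols the sources send [6].

### What is new

The main contribution is the proof of Theorem A, which is complete in Section 2. It uses no single-source coding theorem, subspace metric, Gabidulin code or successive decoding. It treats all real rate vectors and any number of sources at once. It quotes only two facts:

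- **Menger's theorem.** The maximum number of link-disjoint paths from a set of nodes to another node equals the minimum cut.
- **The Schwartz–Zippel lemma.** A nonzero polynomial of total degree $a$ over $\mathbb F_q$ vanishes at a uniformly random point with probability at most $a/q$.

Section 3 deduces Theorem B. Section 4 proves Theorem C, which to my knowledge is new. The polynomials there are large and the codes are random, so for few sources the explicit codes of [1] remain faster.

Several ingredients are standard. Lemma 1 is the argument of Ho et al. [7]. Lemma 2 is a Varshamov argument (see [10] for single-source networks), with error events sorted by sets of sources as in linear Slepian–Wolf coding [7, 11]. The identity header and rank decoding follow [8], and the converse is the network Singleton argument [9]. Listing candidates and then hashing comes from [12, 13]. Section 4 borrows the idea of shrinking a linear list by passing to a subcode [14, 15], and the "blow-up" used to compute noncommutative rank [16]. Everything needed from these works is proved below.

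## 2. Proof of Theorem A

### 2.1 The network

By grouping $e$ symbols at a time, we may work over $F=\mathbb F_q$ with $q=p^e$. This does not change rates.

Each source prepares $n$ packets. Let $X$ be the matrix with all $sn$ packets as rows. On each outgoing link, every node sends an independent, uniformly random linear combination of the packets it has prepared or received.

Replacing a packet amounts to adding an error packet. By linearity, this changes a sink's received matrix by a matrix of rank at most one. After padding with zero rows, a sink therefore receives

$$Y=TX+E,\qquad T\in F^{n\times sn},\qquad \operatorname{rank}E\le z. \tag{1}$$

The transfer matrix $T$ depends only on the sink and the coding coefficients. Let $T_S$ consist of the columns of $T$ that belong to sources in $S$. Call $T$ **$d$-good** if

$$\operatorname{rank}T_S\ge R(S)+d\quad\text{whenever }R(S)>0.$$

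**Lemma 1.** *If $R\in\mathcal R_d$, then every sink's matrix is $d$-good, except with probability at most $2^sn^3/q$.*

*Proof.* Fix a sink and a set $S$. There are $m_S$ link-disjoint paths from $S$ to the sink. Choosing the coefficients to route distinct packets along these paths makes some $m_S\times m_S$ minor of $T_S$ equal to $\pm1$. So this minor is a nonzero polynomial in the coefficients.

Entries of $T$ have degree at most $n$, so the minor has degree at most $n^2$. It vanishes with probability at most $n^2/q$. Sum over sinks and sets. ∎

From now on, fix the least $q=p^e$ with $2^sn^3/q\le\delta/2$.

### 2.2 The code

Let $\ell\ge 1$ and $c\ge4n^3$ be integers, and put $k_i=\max(0,\lfloor \ell R_i-c\rfloor)$. Choose independent, uniformly random linear maps

$$G_i:F^{k_i}\to F^{n\times\ell}.$$

For $u=(u_1,\dots,u_s)\in V:=\prod_iF^{k_i}$, let $G(u)$ be the $sn\times\ell$ matrix obtained by stacking the $G_i(u_i)$.

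**Lemma 2.** *With probability at least $1-q^{-n^3}$,*

$$\operatorname{rank}TG(u)>d\quad\text{for every $d$-good $T$ and every }u\ne0.$$

*Proof.* Fix a $d$-good $T$, a subspace $U\subseteq F^n$ of dimension at most $d$, and a nonempty set $S$ of sources with $k_i\ge1$. Consider a vector $u$ with $\{i:u_i\neq0\}=S$.

The matrices $G_i(u_i)$, $i\in S$, are independent and uniform. So the $\ell$ columns of $TG(u)$ are independent and uniform in the column space of $T_S$. That space has dimension at least $R(S)+d$. Hence the columns all lie in $U$ with probability at most $q^{-\ell R(S)}$.

There are at most $q^{\ell R(S)-c}$ such vectors $u$. There are at most $q^{sn^2}q^{n^2}2^s\le q^{3n^3}$ triples $(T,U,S)$. The failure probability is therefore at most $q^{3n^3-c}\le q^{-n^3}$. ∎

### 2.3 Achievability

Let $R\in\mathcal R_{2z}$, and fix maps as in Lemma 2 with $d=2z$ and $c=4n^3$. For messages $u$, the sources prepare

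$$X=[\,I_{sn}\mid G(u)\,].$$

The rows of source $i$ depend only on $u_i$. The rates $k_i/(sn+\ell)$ tend to $R_i$ as $\ell\to\infty$.

A sink splits its received matrix in the same way, $Y=[\,A\mid B\,]$. By (1), every $v\in V$ satisfies

$$B-AG(v)=TG(u-v)+E\begin{bmatrix}-G(v)\\ I\end{bmatrix}. \tag{2}$$

The last term has rank at most $z$. If $v=u$, the first term is zero. If $v\ne u$ and $T$ is $2z$-good, the first term has rank greater than $2z$. Thus

> $u$ is the unique $v\in V$ with $\operatorname{rank}\,(B-AG(v))\le z$.

By Lemma 1, with probability at least $1-\delta$ every sink decodes every message tuple under every attack.

### 2.4 Converse

Take any code, a set $S$, and a cut of $m_S$ links separating $S$ from a sink. Fix all random choices and all messages of sources outside $S$. If only cut links are attacked, the sink's output is a function of the packets delivered by the cut.

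Order the cut links topologically, so that altering one does not affect earlier ones. Split them into consecutive groups I, II and III, where I has $\mu=\max(0,m_S-2z)$ links and the others have at most $z$ each.

Suppose two message tuples $u\ne u'$ of $S$ put the same packets on I when there is no attack. Consider two attacks.

- When $u$ is sent, overwrite II with the packets that $u'$ would put there. Let $y$ be what III then carries.
- When $u'$ is sent, overwrite III with $y$.

The cut delivers the same packets in both cases, so the sink errs in at least one. Hence at most $p^{N\mu}$ tuples are decoded correctly under every attack, and the omniscient adversary can defeat all the others.

Averaging over uniform messages and all random choices, the success probability is at most $p^{N(\mu-R(S)+s\epsilon)}$. Achievability therefore forces $R(S)\le\mu$ for every $S$. This proves Theorem A. ∎

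## 3. Proof of Theorem B

For the converse, the adversary zeroes $\min(z,m_S)$ links of the cut. Once the secrets, other randomness and other messages are fixed, the sink has at most $p^{N\max(0,m_S-z)}$ possible outputs. Conclude as in Section 2.4.

For achievability we use the same code on $L$ consecutive blocks. For $w=(w[1],\dots,w[L])\in V^L$, write

$$G(w)=[\,G(w[1])\mid\cdots\mid G(w[L])\,],$$

and let $w_i\in F^{k_iL}$ be the part of $w$ belonging to source $i$. For a matrix $B$ made of blocks $B[1],\dots,B[L]\in F^{n\times\ell}$, define

$$\mathcal L_i(B)=\{(\Lambda(B[1]),\dots,\Lambda(B[L])):\ \Lambda:F^{n\times\ell}\to F^{k_i}\text{ linear}\}.$$

This subspace is computable from $B$ by linear algebra. Since $k_i\le n\ell$, its dimension is at most $\Delta:=n^2\ell^2$, however large $L$ is.

**Lemma 3.** *Suppose $\operatorname{rank}TG(u)>z$ for all nonzero $u\in V$. If $B=TG(w)+E$ with $\operatorname{rank}E\le z$, then $w_i\in\mathcal L_i(B)$ for every $i$.*

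*Proof.* Let $Q$ be a matrix whose kernel is the column space of $E$. The linear map $u\mapsto QTG(u)$ is injective on $V$. A linear left inverse sends $QB[b]$ to $w[b]$ for every $b$. Take its $i$-th component. ∎

Let $R\in\mathcal R_z$, and fix maps as in Lemma 2 with $d=z$ and $c=4n^3$. Identify $F^h$ with the field $\mathbb F_{q^h}$, where

$$h=\Delta+\lceil\log_q(2n^3\ell L/\delta)\rceil .$$

**Encoding.** Each source $i$ has its own uniform secret $(\alpha,\pi)\in\mathbb F_{q^h}^2$. It encodes a message $x\in F^{k_iL-h}$ as

$$w_i=(x,\tau),\qquad \tau=x(\alpha)+\pi,\qquad\text{where } x(\alpha)=\sum_{j\ge1}x_j\alpha^j .$$

A source with $k_iL\le h$ has no message and uses $w_i=0$. The sources prepare $X=G(w)$.

**Decoding.** A sink receiving $B$ finds $(x',\tau')\in\mathcal L_i(B)$ with $\tau'=x'(\alpha)+\pi$, and outputs $x'$. This is a linear system over $F$. If $T$ is $z$-good, the true pair is a solution by Lemma 3.

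**Error probability.** Because $\pi$ is uniform, the adversary's view and $B$ are jointly independent of $\alpha$. Condition on them. A candidate with $x'\ne x$ passes only if

$$(x'-x)(\alpha)=\tau'-\tau .$$

The left side is a nonconstant polynomial in $\alpha$ of degree at most $n\ell L$. So this happens with probability at most $n\ell Lq^{-h}$. There are at most $q^\Delta$ candidates for each of at most $n^2$ source–sink pairs, giving a total of at most $\delta/2$. Lemma 1 contributes another $\delta/2$.

**Rate.** Source $i$ has rate at least $R_i-(c+1)/\ell-h/(\ell L)$. Polynomially large $\ell$, and then polynomially large $L$, make the rate loss and the secret rate $2h/(\ell L)$ smaller than $\epsilon$. If a source shares a different secret with each sink, it appends one tag per sink and the same proof applies. ∎

## 4. Proof of Theorem C

We replace the secret hash by a public one. This leaves a space of candidates whose dimension does not depend on $\ell$ or $L$. On such a small space, the rank test of Section 2.3 can be replaced by linear systems.

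### 4.1 Construction

Let $R\in\mathcal R_{2z}$. We may assume $z\le n$. Put $t=\lceil5/\epsilon\rceil$ and define, in order,

$$D=2n^2t,\quad c=6n^3D,\quad \ell=tc,\quad \Delta=n^2\ell^2,\quad L=t\Delta,$$

$$h=\Delta+\ell L/t,\quad M=n\ell L,\quad g=(D+1)(M+1),\quad r=zg+1 .$$

Choose the following independently and uniformly:

- the maps $G_i$ of Section 2.2;
- matrices $H_i\in F^{h\times k_iL}$;
- matrices $P_1,\dots,P_r\in F^{g\times n}$.

All of them are public. The message of source $i$ is a vector $w_i\in\ker H_i$, and the sources prepare $[\,I_{sn}\mid G(w)\,]$.

The rate of source $i$ is at least $R_i-\epsilon$. Indeed, the losses $(c+1)/\ell$ and $h/(\ell L)$ are each at most $2/t$, and the header costs at most $n^3/(\ell L)\le1/t$.

### 4.2 Three union bounds

Write $\rho(W_1,\dots,W_j)$ for the rank of the matrix obtained by stacking $W_1,\dots,W_j$. It depends only on the linear span of these matrices.

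**Lemma 4.** *Except with probability $sq^{-M}$, for every $B\in F^{n\times\ell L}$ the space*

$$\mathcal L(B)=\prod_i\bigl(\mathcal L_i(B)\cap\ker H_i\bigr)$$

*has dimension at most $D$.*

*Proof.* Fix $i$ and $B$. The space $\mathcal L_i(B)$ contains at most $q^{2nt\Delta}$ linearly independent $2nt$-tuples. Each lies in $\ker H_i$ with probability $q^{-2nth}$. So the $i$-th factor has dimension at least $2nt$ with probability at most $q^{2nt(\Delta-h)}=q^{-2M}$. Sum over the $sq^M$ pairs $(i,B)$, and use $2nts\le D$. ∎

The next lemma extends Lemma 2 from one vector to several.

**Lemma 5.** *Except with probability $q^{-n^3}$, every $2z$-good $T$ and all linearly independent $u^1,\dots,u^j\in V^L$ with $1\le j\le D$ satisfy*

$$\rho\bigl(TG(u^1),\dots,TG(u^j)\bigr)>2zj .$$

*Proof.* First consider one block, so that $u^a\in V$. By changing basis, we may assume that each $u^a$ is nonzero in a coordinate where the others vanish. Then each set

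$$S_a=\{i:\ u_i^a\notin\operatorname{span}(u_i^1,\dots,u_i^{a-1})\}$$

is nonempty, and its members have $k_i\ge 1$. Fix $T$, the sets $S_a$, and a subspace $U\subseteq F^{nj}$ of dimension at most $2zj$.

Given $G(u^1),\dots,G(u^{a-1})$, the matrices $G_i(u_i^a)$ are independent and uniform for $i\in S_a$, and determined for $i\notin S_a$. So a column of the stack of the $TG(u^a)$ takes any given value with probability at most

$$\prod_aq^{-\operatorname{rank}T_{S_a}}\le q^{-2zj}\prod_aq^{-R(S_a)}.$$

The $\ell$ columns are independent. Hence they all lie in $U$ with probability at most $\prod_aq^{-\ell R(S_a)}$.

Given the earlier vectors, $u_i^a$ has at most $q^{k_i}$ possible values if $i\in S_a$, and at most $q^D$ otherwise. So at most $\prod_aq^{\ell R(S_a)-c+sD}$ tuples have the given sets $S_a$. There are at most $q^{sn^2+n^2j^2+sj}$ choices of $T$, $U$ and the sets. The failure probability is therefore at most

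$$\sum_{j=1}^Dq^{j(4n^3D-c)}\le q^{-n^3}.$$

The case of $L$ blocks now follows deterministically. Put $u^1,\dots,u^j$ in echelon form, with coordinates ordered block by block. If $j_b\ge1$ of them have their first nonzero entry in block $b$, then their $b$-th blocks are linearly independent. The stack is thus block triangular, with diagonal blocks of rank greater than $2zj_b$. Its rank exceeds $2z\sum_bj_b=2zj$. ∎

**Lemma 6.** *Except with probability $q^{-M}$, the following holds for $1\le j\le D$. If $W_1,\dots,W_r\in F^{n\times\ell L}$ span a space of dimension at most $j$ and $\rho(W_1,\dots,W_r)>zj$, then $\sum_aP_aW_a\ne0$.*

*Proof.* The sum is a uniform matrix with $g$ rows multiplied by the stack of the $W_a$. It vanishes with probability at most $q^{-g(zj+1)}$. There are at most $q^{jM+jr}$ such tuples. Since $r=zg+1$, the failure probability is at most

$$\sum_{j=1}^Dq^{j(M+1)-g}\le q^{-M}.\qquad ∎$$

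The three conclusions hold together with probability at least $1-2^{-n}$. Fix such a choice.

### 4.3 The decoder

Suppose $T$ is $2z$-good and the sink receives $[\,A\mid B\,]$. It computes $\mathcal L=\mathcal L(B)$. By Lemma 3 and the case $j=1$ of Lemma 5, the true message $w$ lies in $\mathcal L$.

For $(\lambda,v)\in F\times\mathcal L$, define $\phi(\lambda,v)=\lambda B-AG(v)$. As in (2),

$$\phi(\lambda,v)=TG(\lambda w-v)+(\text{a matrix of rank at most }z). \tag{3}$$

For each coordinate function $f$ on $V^L$ and each $\gamma\in F$, the sink solves the following homogeneous linear system in unknowns $(\lambda_a,v_a)\in F\times\mathcal L$:

$$\sum_{a=1}^rP_a\,\phi(\lambda_a,v_a)=0,\qquad f(v_a)=\gamma\lambda_a\quad(1\le a\le r). \tag{4}$$

**Claim.** *System (4) has a nonzero solution if and only if $f(w)=\gamma$.*

*Proof.* Suppose $f(w)=\gamma$. By (3), $\phi(1,w)$ has rank at most $z$. So the $r$ matrices $P_a\phi(1,w)$ lie in a space of dimension at most $gz<r$. Take a nontrivial linear dependence $(\lambda_a)$ among them and put $v_a=\lambda_aw$. This solves (4).

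Now suppose $f(w)\ne\gamma$ and (4) has a nonzero solution. Let $\mathcal H$ be the span of the pairs $(\lambda_a,v_a)$, and let $j=\dim\mathcal H\ge1$.

The map $(\lambda,v)\mapsto\lambda w-v$ from $\mathcal H$ to $\mathcal L$ is injective. Indeed, $v=\lambda w$ gives $\lambda f(w)=\gamma\lambda$, so $\lambda=0$ and $v=0$. By Lemma 4, $j\le D$.

Stack (3) over a basis of $\mathcal H$. By Lemma 5 the first terms form a matrix of rank greater than $2zj$. The second terms form a matrix of rank at most $zj$. Hence the matrices $W_a=\phi(\lambda_a,v_a)$ satisfy $\rho(W_1,\dots,W_r)>zj$. They span a space of dimension at most $j$, so Lemma 6 contradicts (4). ∎

Thus the sink finds each coordinate of $w$ by solving $q$ linear systems of polynomial size.

It remains to reduce the factor $q$ to $p$. The construction and decoder work over any finite field, given a channel of the form (1) with a $2z$-good $T$. Expand each packet over $\mathbb F_{p^e}$ into $e$ rows over $\mathbb F_p$. This multiplies each $\operatorname{rank}T_S$ by $e$ and leaves an error of rank at most $ez$.

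So we may apply the construction over $\mathbb F_p$, with $(en,ez,eR)$ in place of $(n,z,R)$, while the network still codes over $\mathbb F_q$. Since $e=O(s+\log(n/\delta))$, all sizes remain polynomial. Together with Lemma 1, this proves Theorem C. ∎

## 5. Two finer statements of [1]

**Exact rates for a known network.** Every rational $R\in\mathcal R_{2z}$ is attained exactly, at finite length and with zero error.

Fix network coefficients for which all transfer matrices are $2z$-good. Choose $\ell$ so that the numbers $k_i=\ell R_i$ are integers, and send $G(u)$ without a header. A sink can confuse $u$ and $v$ only if the columns of $TG(u-v)$ lie in the span $U$ of the transfer vectors from some set of at most $2z$ links to that sink.

There are at most $n2^n$ such pairs $(T,U)$. Repeat the proof of Lemma 2 for these pairs, counting nonzero vectors up to scalar multiples. Each $S$ now has at most $q^{\ell R(S)}/(q-1)$ vectors to consider. The failure probability is at most $n2^{n+s}/(q-1)$, which is below $1$ for large $q$.

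**The success probability in [1, Theorem 4].** For integer $R\in\mathcal R_{2z}$ and any coding field $\mathbb F_q$, a given sink decodes with probability at least $1-s|\mathcal E|/q$, where $\mathcal E$ is the set of links.

Fix $i$ with $R_i>0$. Menger's theorem, applied with a super-source, gives link-disjoint paths to the sink: $R_j$ from each source $j$, and $2z$ more from source $i$. As in Lemma 1, the corresponding minor of $T$ is a nonzero polynomial. When it does not vanish, $\operatorname{rank}T_S\ge R(S)+2z$ for all $S\ni i$. So at most $s$ minors certify that $T$ is $2z$-good.

Changing the coefficients of one link adds to $T$ a fixed column times a row that is linear in the change. Each minor is therefore affine in the coefficients of each link, and has total degree at most $|\mathcal E|$. The Schwartz–Zippel lemma gives the bound.
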